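\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\A{{\cal A}}
\def\R{{\cal R}}
\def\C{{\cal C}}
\def\nab{\nabla}
\def\si{\sigma}
\def\half{{\textstyle\frac12}}
\def\supp{\operatorname{supp}}
\def\ord{\operatorname{ord}}
\begin{document}

\begin{center}
{\Large\bf Conformally Covariant Differential Operators:}\\[4pt]
{\Large\bf Green Functions on Curved Spacetimes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\begin{center}\bf Abstract\end{center}

Erdmenger and Osborn found the flat space Green function of the second order conformally covariant operator on symmetric traceless tensors. We construct its retarded, advanced and Feynman Green functions, for every rank, on every globally hyperbolic spacetime of dimension $d\ge3$, $d\ne4$. We also obtain a sharp Sobolev estimate and the form of the leading light cone singularity. The construction applies to any operator, of any order and on any tensor or spinor bundle, which is built homogeneously from covariant derivatives and curvature and is elliptic in Euclidean signature.

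\newpage

A differential operator $L$ on tensor or spinor fields is conformally covariant if a rescaling $g\to\Omega^2g$ of the metric merely multiplies it, on the left and on the right, by powers of $\Omega$. The basic example is the wave operator of a conformally coupled scalar. On a Lorentzian spacetime this symmetry is inherited by the retarded and advanced Green functions, which are defined on smooth fields of compact support by
\begin{equation}
LG_\pm f=f\,,\qquad G_\pm Lu=u\,,\qquad \supp G_\pm f\subset J^\pm(\supp f)\,,
\label{green}
\end{equation}
with $J^\pm$ the causal future and past. When these exist for $L$ and for its formal transpose $L^t$, the operator is called Green hyperbolic \cite{BG,Baer}. They then solve the classical field equation, and their difference supplies the commutator of the quantum field.

The second order conformal operator on symmetric traceless tensors of rank $p$ is due to W\"unsch \cite{Wuensch} and Branson \cite{Branson}. The action given by Erdmenger and Osborn \cite{EO}, whose paper we call EO, leads to
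\begin{align}
(\Delta^S\omega)_{\mu_1\dots\mu_p}={}&-\nab^2\omega_{\mu_1\dots\mu_p}
+\frac{4p}{d+2p-2}\,\nab_{(\mu_1}\nab^\lambda\omega_{\mu_2\dots\mu_p)\lambda}
+\half(d-2)K^\lambda{}_\lambda\,\omega_{\mu_1\dots\mu_p}\nonumber\\
&+2p\,K^\lambda{}_{(\mu_1}\omega_{\mu_2\dots\mu_p)\lambda}
+A\,C_{(\mu_1}{}^\lambda{}_{\mu_2}{}^\rho\,\omega_{\mu_3\dots\mu_p)\lambda\rho}
-\mbox{traces}\,,
\label{DS}
\end{align}
where $K$ is the Schouten tensor, $C$ is the Weyl tensor and $A$ is arbitrary. Following \cite{Erd}, EO inverted $\Delta^S$ on flat space and found a power of $x^2$ times the inversion tensor. Let
\[
(T_r(k)\phi)_{\mu_1\dots\mu_p}=k_{(\mu_1}\dots k_{\mu_r}\,
\phi_{\mu_{r+1}\dots\mu_p)\rho_1\dots\rho_r}k^{\rho_1}\dots k^{\rho_r}-\mbox{traces}\,,
\]
so that the symbol of $\Delta^S$ is $\si^S(k)=k^2-4p\,T_1(k)/(d+2p-2)$. Their momentum space result, an algebraic identity valid in any signature for $d\ge3$, $d\neq4$, is
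\begin{equation}
\si^S(k)^{-1}=\sum_{r=0}^p\frac{2^ra_r}{(k^2)^{r+1}}\,T_r(k)\,,\qquad
a_r=\prod_{j=1}^r\frac{p-j+1}{\half d+p-j-2}\,.
\label{flat}
\end{equation}

In Lorentzian signature the pole of order $p+1$ means that $\Delta^S$ is only weakly hyperbolic when $p\ge1$. The existence of Green functions for such operators depends on their lower order terms, through what are known as Levi conditions. We shall see that for $p\ge2$ even a constant term of order zero can destroy them, so the curvature is not an innocent perturbation. Green hyperbolicity is well understood for operators with leading part $-\nab^2$, for first order factors of these, and for symmetric hyperbolic systems \cite{BGP,Mue,Baer}. Beyond these classes the closest results known to us concern particular families. Fr\"ob and Taslimi Tehrani \cite{FT} treat gauge bosons and gravitons in general covariant gauges. Kami\'nski \cite{Kam} proves well-posedness for the conformal powers of the wave operator, and for other equations derived from the ambient metric. Frauendiener and Sparling \cite{FS} study the local Cauchy problem for a family of first order spinor equations in four dimensions.

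Here we show that $\Delta^S$ is Green hyperbolic on every globally hyperbolic spacetime, for all $p$ and $A$, whenever $d\ge3$ and $d\ne4$. This is a case of a general result: an operator built homogeneously from $\nab$ and the curvature is Green hyperbolic on all globally hyperbolic spacetimes if and only if its flat symbol is invertible for $k^2\ne0$. No field equation is imposed on the metric. The method is to find finitely many derivatives of the field which together obey an ordinary wave equation. Adjoining derivatives as new unknowns is a classical device, used for instance in \cite{Kam}. Their decomposition into irreducible parts goes back to Penrose's exact sets \cite{PR}, and the gradings by dimension plus and minus spin are familiar from light cone expansions \cite{BKM}. What we add is that these two gradings always select a closed system.

Throughout, $M$ is a smooth, oriented and time oriented, globally hyperbolic spacetime of signature $(-,+,\dots,+)$ and dimension $d\ge3$, with a spin structure if spinors occur. The letters $U,V,W$ denote finite dimensional complex representations of ${\rm Spin}_0(1,d-1)$ and also the associated bundles. Let $B$ be a boost generator, with eigenvalues $1,0,-1$ on vectors, and define the spin $h(U)$ to be the largest eigenvalue of $B$ on $U$. We choose the positive roots in the usual way, so that they are non-negative on $B$. For irreducible $U$, $h(U)$ is then the eigenvalue of $B$ on the highest weight vector. Since a rotation reverses $B$,
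\begin{equation}
h(U^*)=h(U)\,,\qquad h(U\otimes V)=h(U)+h(V)\,,
\label{h}
\end{equation}
and $h(U)=0$ only if the group acts trivially. Symmetric traceless tensors of rank $l$ have spin $l$, and two-forms have spin $1$. A field is said to have spin at most $h$ if it takes values in a subrepresentation of spin at most $h$. A covariant derivative raises this bound by at most one, and contraction with invariant tensors does not raise it. In particular the $i$th derivative of the Riemann tensor has spin at most $i+2$.

This suggests defining $\A^r(V,U)$ as the class of operators from $V$ to $U$ of the form
\begin{equation}
D=\sum_{j=0}^r c_j\nab^j\,,\qquad c_j\ \mbox{of spin at most}\ r-j\,,
\label{class}
\end{equation}
where $c_j$ is a smooth section of ${\rm Hom}((T^*)^{\otimes j}\otimes V,U)$. We call an operator natural of dimension $r$ if it is a sum of invariant contractions of terms $(\nab^{i_1}R)\cdots(\nab^{i_n}R)\nab^j$ with $j+\sum_a(i_a+2)=r$. All such operators lie in $\A^r$, and so $\Delta^S\in\A^2$. Moving a derivative from the field to a coefficient lowers $j$ by one and raises the spin by at most one. Hence the Leibniz rule gives
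\begin{equation}
\A^r\A^{r'}\subset\A^{r+r'}\,,\qquad(\A^r)^t\subset\A^r\,.
\label{closed}
\end{equation}
Exchanging two derivatives produces terms with a factor $\nab^iR$ and $i+2$ fewer derivatives on the field. We may therefore replace $\nab^j$ in (\ref{class}) by the symmetrised derivative $\nab^{(j)}$. The $c_j$ are then unique, and they vanish when $j$ exceeds the order $\ord D$. As $c_r$ has spin zero, the symbol $\si_D(k)=c_r(ik)^{\otimes r}$ is Lorentz covariant at each point. Symbols multiply under composition, and $\si_D=0$ exactly when $\ord D<r$.

We now fix $L\in\A^m(V,W)$ with $m\ge1$ and $\dim V=\dim W$. The determinant of its symbol is an invariant homogeneous polynomial, and so is a multiple of a power of $k^2$. Our only further assumption is
\begin{equation}
\det\si_L(k)=\delta(x)\,(k^2)^\kappa\,,\qquad \delta(x)\ne0\ \mbox{for all}\ x\in M\,.
\label{nondeg}
\end{equation}
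Let $Y_{j,h}$ be the sum of the irreducible components of $S^jT^*\otimes V$ of spin exactly $h$, let $\pi_{j,h}$ be the invariant projection onto it, and put
\begin{equation}
X_{j,h}=\pi_{j,h}\nab^{(j)}\in\A^j(V,Y_{j,h})\,.
\end{equation}
We call $j+h$ the weight of $X_{j,h}$ and $j-h$ its twist. Three properties of these operators are needed.

The first is that lower order terms never increase the weight. For any $D\in\A^r(V,U)$ there are bundle maps $b_{j,h}$ such that
\begin{equation}
D=\sum b_{j,h}X_{j,h}\,,\qquad j\le\ord D\,,\quad j+h\le r+h(U)\,.
\label{one}
\end{equation}
To see this, suppose that $c_j$ is non-zero at some point on an irreducible $Y\subset Y_{j,h}$. Then $Y^*\otimes U$ contains an irreducible $Y'$ with $h(Y')\le r-j$. It follows that $Y$ occurs in $Y'^*\otimes U$, and (\ref{h}) gives $h\le r-j+h(U)$.

The second is that components of large twist are determined by the field equation. With $\tau=m+h(W)-2$,
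\begin{equation}
j-h>\tau\quad\Longrightarrow\quad X_{j,h}=FL+D'\,,
\label{two}
\end{equation}
where $F\in\A^{j-m}(W,Y_{j,h})$, with $F=0$ if $j<m$, and $D'\in\A^j(V,Y_{j,h})$ has order less than $j$. For the proof consider $\si_{X_{j,h}}(k)\,\si_L(k)^{-1}$. By (\ref{nondeg}) this is a covariant polynomial divided by $(k^2)^\kappa$, and it is homogeneous of degree $j-m$. Expanding the numerator in harmonic polynomials gives
\begin{equation}
\si_{X_{j,h}}(k)\,\si_L(k)^{-1}=\sum_l\,(k^2)^{\frac12(j-m-l)}H_l(k)\,,
\label{harm}
\end{equation}
where the exponents are integers and $H_l$ is harmonic of degree $l$, with values in ${\rm Hom}(W,Y_{j,h})$. The expansion is unique, so each $H_l$ is covariant and smooth in $x$. Harmonic polynomials of degree $l$ form an irreducible representation of spin $l$. Hence $H_l\ne0$ requires
\[
l\le h+h(W)<j-m+2\,.
\]
Every exponent in (\ref{harm}) is thus an integer greater than $-1$, and (\ref{harm}) is a polynomial. It vanishes if $j<m$, and otherwise it is the symbol of some $F\in\A^{j-m}$. By (\ref{closed}), $X_{j,h}-FL$ lies in $\A^j$, and its symbol is zero. This proves (\ref{two}).

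The third is that components of large spin are first derivatives of components with the same twist,
\begin{equation}
h>h(V)\quad\Longrightarrow\quad X_{j,h}=c\,\nab X_{j-1,h-1}+D'\,,
\label{three}
\end{equation}
where $c$ is an invariant linear map and again $D'\in\A^j(V,Y_{j,h})$ has order less than $j$. Regard the dual of $S^jT^*\otimes V$ as the space of polynomials $\phi(k,v)$ of degree $j$ in $k$ and linear in $v$. Use light cone coordinates $k_+,k_-,k_\perp$, on which $B$ has eigenvalues $1,-1,0$. A monomial without a factor $k_+$ has eigenvalue at most $h(V)$. Every highest weight vector $\phi\in Y_{j,h}^*$ is therefore divisible by $k_+$. The raising operators act as derivations and annihilate $k_+$, so $\phi/k_+$ is also a highest weight vector, and it lies in $Y^*_{j-1,h-1}$. The products of linear functions of $k$ with elements of $Y_{j-1,h-1}^*$ span a subrepresentation, which consequently contains all of $Y_{j,h}^*$. By complete reducibility this multiplication map has an invariant right inverse on $Y_{j,h}^*$. Its transpose $c$ satisfies
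\[
\pi_{j,h}(k^{\otimes j}\otimes v)=c\big(k\otimes\pi_{j-1,h-1}(k^{\otimes(j-1)}\otimes v)\big)\,.
\]
Thus $X_{j,h}$ and $c\,\nab X_{j-1,h-1}$ have the same symbol, which proves (\ref{three}).

We can now select the unknowns. Choose any $N\ge2h(V)+\tau$ and collect the finitely many components of bounded weight and twist,
\begin{equation}
\Phi u=\big(X_{j,h}u\big)_{j+h\le N,\ j-h\le\tau}\,.
\label{Phi}
\end{equation}
For $j=0$, (\ref{two}) shows that every non-zero $X_{0,h}$ has $-h\le\tau$. In particular $N\ge h(V)$. So $u$ itself is part of $\Phi u$, and $\Pi\Phi=1$ for a projection $\Pi$. We claim that every $D\in\A^r(V,U)$ with $r+h(U)\le N+2$ can be written in terms of differential operators $\R$ and $\C$ as
\begin{equation}
D=\R\,\Phi+\C L\,,\qquad \ord\C\le\ord D-m\,,\qquad
\ord\R\le\begin{cases}0&\mbox{if}\ r+h(U)\le N\,,\\ 1&\mbox{otherwise}\,,\end{cases}
\label{reduce}
\end{equation}
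an operator of negative order being zero. The proof is by induction on $\ord D$, for all $r$ and $U$ together, starting from $D=0$. By (\ref{one}) it suffices to take $D=X_{j,h}$ with $j+h\le N+2$. If $j-h>\tau$ we use (\ref{two}) and apply the induction hypothesis to $D'$, which has lower order and the same value of $r+h(U)$. If $j-h\le\tau$ and $j+h\le N$ then $X_{j,h}$ is a component of $\Phi$. In the remaining case $j-h\le\tau$ and $N<j+h\le N+2$, so that
\[
2h>N-\tau\ge2h(V)
\]
and (\ref{three}) applies. There $X_{j-1,h-1}$ has twist at most $\tau$ and weight at most $N$, so it is a component of $\Phi$, while $D'$ is again covered by the induction hypothesis. This establishes (\ref{reduce}).

For each component of $\Phi$ the operator $-\nab^2X_{j,h}$ lies in $\A^{j+2}(V,Y_{j,h})$, with $j+2+h\le N+2$ and $j\le\half(N+\tau)$. Applying (\ref{reduce}) to all of them gives $-\nab^2\Phi=\R\Phi+QL$ with $\R$ of order at most one. We have arrived at the basic identity
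\begin{equation}
P\,\Phi=QL\,,\qquad P=-\nab^2-\R\,,\qquad
\ord Q\le\big\lfloor\half(N+\tau)\big\rfloor+2-m\,.
\label{main}
\end{equation}
The operator $P$ is normally hyperbolic, that is, its leading part is $-\nab^2$. For $\Delta^S$ we have $\tau=p$ and may take $N=3p$. When $p=1$, for example, $\Phi\omega$ consists of $\omega$, $\nab\omega$ and the two vector traces of $\nab^{(2)}\omega$. If $L$ is natural then each step above is a universal operation on tensors, and the coefficients of $P$, $Q$, $\R$ and $\C$ are polynomials in the curvature and its derivatives whenever those of $D$ are.

A field is called past compact if its support meets each $J^-(x)$ in a compact set. Any normally hyperbolic $P$ is a bijection on smooth past compact fields, with a continuous inverse $E_+$ such that $\supp E_+f\subset J^+(\supp f)$. It likewise has an inverse $E_-$ on future compact fields \cite{BGP,Baer}. Define
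\begin{equation}
G_\pm=\Pi\,E_\pm\,Q\,.
\label{G}
\end{equation}
This has the support property in (\ref{green}), and $G_\pm L=\Pi E_\pm P\Phi=1$ by (\ref{main}). To see that it is also a right inverse, note that $L^t$ satisfies the same hypotheses as $L$. Hence there are operators with $P'\Phi'=Q'L^t$ and $\Pi'\Phi'=1$. The transpose $P'^t$ is normally hyperbolic, with inverses $E'_\pm$ say, and
\[
L\,Q'^tE'_\pm\Pi'^t=\Phi'^tP'^tE'_\pm\Pi'^t=\Phi'^t\Pi'^t=1\,.
\]
So $L$ is a bijection on past compact fields and on future compact fields, with inverses $G_+$ and $G_-$. These are the unique solutions of (\ref{green}), and in particular they do not depend on $N$.

The Cauchy problem for $Lu=f$ follows in the usual way. A smooth spacelike Cauchy surface $\Sigma$ is non-characteristic by (\ref{nondeg}). The equation and the normal derivatives of $u$ of order less than $m$ therefore fix the Taylor series of $u$ along $\Sigma$. If $u_0$ is a smooth field with this series, then $f-Lu_0=f_++f_-$ with $f_\pm$ smooth and supported in $J^\pm(\Sigma)$. Then $u=u_0+G_+f_++G_-f_-$ is a solution with the given data. The difference of two such solutions vanishes to all orders on $\Sigma$. It splits into a past compact and a future compact solution of $Lu=0$, both of which are zero.

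To find the regularity of $G_\pm$, take $N=h(V)+2q$ with $q$ a sufficiently large integer, and set
\begin{equation}
\gamma=\big\lceil\half\big(m-h(V)-h(W)\big)\big\rceil\,.
\label{gamma}
\end{equation}
The bound in (\ref{main}) becomes $\ord Q\le q+1-\gamma$. For $i\le q$ the operator $\nab^i$ has $r+h(U)=2i+h(V)\le N$. Since (\ref{main}) gives $\Phi G_\pm=E_\pm Q$, we obtain from (\ref{reduce})
\begin{equation}
\nab^iG_\pm=\R_iE_\pm Q+\C_i\,,\qquad \ord\R_i\le0\,,\quad\ord\C_i\le q-m\,,\quad 0\le i\le q\,.
\label{deriv}
\end{equation}
Now $E_\pm$ maps the Sobolev space $H^s_{\rm c}$ continuously into $H^{s+1}_{\rm loc}$. This is the energy estimate for $s=0,1,\dots$, and it extends to all real $s$ by duality and interpolation. As $\gamma\le m$, each operator in (\ref{deriv}) maps $H^s_{\rm c}$ into $H_{\rm loc}^{s+\gamma-q}$. Hence
\begin{equation}
G_\pm:\ H^s_{\rm c}\to H^{s+\gamma}_{\rm loc}\quad\mbox{continuously, for all real }s\,.
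\label{sob}
\end{equation}

We have now proved the general result. {\it On any globally hyperbolic spacetime of dimension $d\ge3$, every $L\in\A^m(V,W)$ satisfying (\ref{nondeg}) is Green hyperbolic, and its Cauchy problem has a unique smooth solution for arbitrary smooth data. Its Green functions are given by (\ref{G}) and obey (\ref{sob}).}

For a natural operator of dimension $m$, (\ref{nondeg}) says precisely that the same expression is elliptic in Euclidean signature. This condition is also necessary. If the determinant vanishes there is a non-zero polynomial $v(k)$ with $\si_L(k)v(k)=0$. On Minkowski space $v(-i\partial)\varphi$ is then a solution of compact support for any test function $\varphi$, which contradicts (\ref{green}). The result therefore covers every natural conformally covariant operator, of any order and symmetry type, in each dimension $d\ge3$ where its flat symbol is invertible. This includes the operators on forms and on Weyl tensors in \cite{Erd} outside their critical dimensions. It also includes the Rarita--Schwinger operator on gamma-traceless vector-spinors, which satisfies (\ref{nondeg}) by \cite[Lemma 2.26]{BG}. Green hyperbolicity in that case is asserted in \cite[Remark 2.27]{BG} on the strength of the characteristic set, but the example (\ref{bad}) below shows that the characteristic set alone does not decide such questions.

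Returning to $\Delta^S$ with $d\ne4$, condition (\ref{nondeg}) holds by (\ref{flat}). Thus $G^S_\pm$ exist on every globally hyperbolic spacetime, and
\begin{equation}
G^S_\pm:\ H^s_{\rm c}\to H^{s+1-p}_{\rm loc}\,,\qquad
G^S_\pm[\Omega^2g]=\Omega^{\,p+1-\frac12d}\,G^S_\pm[g]\;\Omega^{\,\frac12d+1-p}\,,
\label{GS}
\end{equation}
the second relation following from uniqueness and the covariance of $\Delta^S$. The exponent $1-p$ cannot be improved even on Minkowski space. Take constant real null vectors $e,\ell$ with $e\cdot\ell\ne0$ and write $e^p=e^{\otimes p}$, which is traceless. Only the term $r=p$ of (\ref{flat}) contributes to
\begin{equation}
e^p\cdot\si^S(k)^{-1}e^p=2^pa_p\,\frac{(e\cdot k)^{2p}}{(k^2)^{p+1}}\,.
\label{ee}
\end{equation}
Let $\omega$ be obtained by applying the differential operator with symbol $(k^2)^{p+1}\si^S(k)^{-1}$ to $\varphi(x)\exp(i\lambda\ell\cdot x)\,e^p$, where $\varphi\neq0$ is a test function. As $\lambda\to\infty$, (\ref{ee}) shows that $\|\omega\|_{H^{s'}}$ grows like $\lambda^{s'+2p}$. On the other hand $\Delta^S\omega=(-\partial^2)^{p+1}\big(\varphi\exp(i\lambda\ell\cdot x)\big)e^p$ has $H^s$ norm $O(\lambda^{s+p+1})$. Since $\omega=G^S_\pm\Delta^S\omega$, a bound from $H^s_{\rm c}$ to $H^{s'}_{\rm loc}$ requires $s'\le s+1-p$.

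The same formula shows that the restriction on spin in (\ref{class}) cannot be dropped. On Minkowski space, for $p\ge2$ and $\epsilon\ne0$, consider
\begin{equation}
L_\epsilon\,\omega=\Delta^S\omega+\epsilon\,(e^p\cdot\omega)\,e^p\,,
\label{bad}
\end{equation}
in which the new coefficient has spin $2p>2$. By (\ref{ee}), $\omega=\exp(ik\cdot x)\,\si^S(k)^{-1}e^p$ is a solution when
\[
(k^2)^{p+1}=-2^pa_p\,\epsilon\,(e\cdot k)^{2p}\ne0\,.
\]
Put $k=\lambda\ell+\lambda^\theta\zeta\,{\rm d}t$ with $\theta=(p-1)/(p+1)$. After division by $\lambda^{2p}$ the equation tends, as $\lambda\to\infty$, to one which sets $\zeta^{p+1}$ equal to a non-zero constant. As $p+1\ge3$, Rouch\'e's theorem gives roots with $\beta=-{\rm Im}\,\zeta$ tending to a positive limit. The corresponding solutions, normalised at $t=0$, have modulus $\exp(\beta\lambda^\theta t)$. Suppose that a retarded Green function existed as a distribution. Let $\eta(t)$ be $0$ for $t\le0$ and $1$ for $t\ge1$, let $x_0$ be a point with $t=2$, and let the test function $\varphi$ equal $1$ near $J^-(x_0)\cap\{t\ge0\}$. Applying (\ref{green}) to $\varphi\eta\omega$ gives $\omega(x_0)=G_+(\varphi[L_\epsilon,\eta]\omega)(x_0)$. The left side has size $\exp(2\beta\lambda^\theta)$, while the right side is at most a power of $\lambda$ times $\exp(\beta\lambda^\theta)$. So $L_\epsilon$ has no retarded Green function, although it has the same symbol as $\Delta^S$.

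We next determine how much of the flat space form of the Green function survives on the light cone. In a small convex neighbourhood let $\Lambda(x,y)$ be the squared geodesic interval, taken positive for timelike separation. We work near a pair $x\ne y$ with $x$ on the future cone of $y$, where $\xi={\rm d}_x\Lambda$ and $\xi'={\rm d}_y\Lambda$ are non-zero and null. The past cone and $G_-$ are treated identically. Let $\chi^a(z)=z_+^a/\Gamma(a+1)$, continued in $a$, so that $\chi^{-n-1}=\delta^{(n)}$. Say that a kernel has type $a$ if it has an expansion
\[
\sum_{i\ge0}U_i(x,y)\,\chi^{a+i}(\Lambda)
\]
with smooth coefficients, the remainder being as differentiable as desired after sufficiently many terms. Since $(\chi^a)'=\chi^{a-1}$, a derivative lowers the type by one and multiplies $U_0$ by $\xi$ or $\xi'$. Also $z\chi^a=(a+1)\chi^{a+1}$, and $\chi^a$ is strictly more singular than $\chi^{a+1}$. So a kernel of type $a$ has type $a+1$ exactly when $U_0$ vanishes on the cone.

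Hadamard's expansion says that $E_+$ has type $1-\half d$ \cite[Theorem 2.5.2]{BGP}. By (\ref{G}) and (\ref{deriv}), both $G_+$ and $\nab_x^qG_+$ then have type $\gamma-q-\half d$, the kernel of $\C_q$ being supported at $x=y$. Suppose that $G_+$ has type $a=\gamma-\half d-i$ with $i$ a positive integer. Then $\nab^q_xG_+$ has type $a-q$ with leading coefficient $\xi^{\otimes q}\otimes U_0$, and this must vanish on the cone. Hence $G_+$ has type $a+1$. Repeating the argument, we conclude that $G_+$ always has type $\gamma-\half d$.

For $\Delta^S$ the tensor structure of the leading term can also be found. Take $N=3p+1$, for which (\ref{main}) still gives $\ord Q\le2p$. Each $X_{p+1,h}$ with $h\le2p$ has weight at most $N$, so by (\ref{reduce}) $X_{p+1,h}G^S_+$ has type $1-2p-\half d$. Direct differentiation of $G^S_+$, which has type $1-p-\half d$, gives a type lower than this by one. Therefore $\pi_{p+1,h}(\xi^{\otimes(p+1)}\otimes U_0)=0$ on the cone for all $h\le2p$. The only component of spin $2p+1$ among tensors of rank $2p+1$ is the symmetric traceless one. Thus $\xi^{\otimes(p+1)}\otimes U_0$ is totally symmetric in its indices at $x$, which forces $U_0$ to be proportional to $\xi^{\otimes p}$ in those indices. As $\Delta^S$ is formally self-adjoint, $G_+^S$ is the transpose of $G^S_-$, and the same holds at $y$. On every spacetime we thus have, for a scalar function $w$,
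\begin{equation}
G^S_{+\,\mu_1\dots\mu_p}{}^{\nu_1\dots\nu_p}(x,y)=
w(x,y)\;\xi_{\mu_1}\dots\xi_{\mu_p}\,\xi'^{\nu_1}\dots\xi'^{\nu_p}\,
\chi^{1-p-\frac12d}(\Lambda)+\dots\,,
\label{sing}
\end{equation}
where the omitted terms have type $2-p-\half d$. This is the structure of the most singular part of the product of $p$ inversion tensors $\delta_{\mu\nu}-2x_\mu x_\nu/x^2$ found in EO.

The normalisation at short distances is also the flat one. On Minkowski space the retarded fundamental solution of $(-\partial^2)^{r+1}$ equals $\chi^{1+r-\frac12d}(\Lambda)/(2^{2r+1}r!\,\pi^{\frac12d-1})$ near the future cone, and $\xi'=-\xi$. The term $r=p$ of (\ref{flat}) then gives the constant
\begin{equation}
w_0=\frac{1}{2^{p+1}\pi^{\frac12d-1}\,(\half d-2)_p}\,,
\label{w0}
\end{equation}
where $(z)_p=z(z+1)\cdots(z+p-1)$. On a curved spacetime (\ref{deriv}), with $i=q=p$, expresses $w$ algebraically through $\xi$, $\xi'$, the coefficients of $\R_p$ and $Q$, and the first Hadamard coefficient of $P$. The last of these solves an ordinary differential equation along the geodesic. In normal coordinates about $y$, all these quantities depend continuously on $\varepsilon\ge0$ for the metrics $g_{\mu\nu}(\varepsilon x)$, and $\varepsilon=0$ is flat. Since $w$ is unchanged by constant rescalings of the metric, $w(x,y)\to w_0$ as $x\to y$ along the cone. In particular the singularity in (\ref{sing}) is really present on every spacetime.

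The Lorentzian counterpart of a Euclidean Green function is a Feynman Green function, and this too exists for every $L$ satisfying (\ref{nondeg}). We use the standard frequency splitting argument, for which see \cite{DH,IS,Few}. The wave front set of $E_+-E_-$ consists of points $(x,k;y,-k')$ with $k,k'$ null and related by the geodesic flow \cite{DH,Few}. It has two disjoint closed parts, according as $k$ points to the future or to the past. By (\ref{G}) it contains the wave front set of $G_+-G_-$. A microlocal partition of unity therefore gives $G_+-G_-=G^{(+)}+G^{(-)}$, with one part of the wave front set for each term. Since $LG^{(+)}=-LG^{(-)}$, this kernel is smooth, and so is $G^{(+)}L$. Choose a smooth past compact function $\eta$ with $1-\eta$ future compact. Then $H=G_+\eta+G_-(1-\eta)$ is a continuous right inverse of $L$ on all smooth fields. The transpose $H'$ of the same expression for $L^t$ is a left inverse of $L$ on fields and distributions of compact support. In
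\begin{equation}
G_F=G_-+(1-HL)\,G^{(+)}(1-LH')
\label{GF}
\end{equation}
the second term is annihilated by $L$ on both sides and differs from $G^{(+)}$ by a smooth kernel. Hence $LG_F=G_FL=1$, and $G_F-G_-$ and $G_F-G_+$ each have singularities of a single sign of frequency, the two signs being opposite. This is the Feynman condition. No positivity property is claimed.

It remains to discuss the critical dimension $d=4$, for $p\ge1$. For timelike $k$ the symmetric traceless tensors are spanned by $k_{(\mu_1}\dots k_{\mu_{p-s}}\psi_{\mu_{p-s+1}\dots\mu_p)}-\mbox{traces}$, where $\psi$ is symmetric, traceless and orthogonal to $k$, and $0\le s\le p$. The contraction identity used in EO to derive (\ref{flat}) shows that these are eigenvectors of $\si^S(k)$, with eigenvalues
\begin{equation}
k^2\Big(1-\frac{4(p-s)(d+p+s-3)}{(d+2p-2)(d+2p-4)}\Big)
=k^2\,\frac{(d+2s-2)(d+2s-4)}{(d+2p-2)(d+2p-4)}\,.
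\label{eig}
\end{equation}
When $d=4$ only the eigenvalue with $s=0$ vanishes, reflecting the scalar gauge invariance noted in EO. Suppose that this invariance persists on $M$, so that $\Delta^SZ=0$ for some $Z\in\A^p$ acting on scalars with leading part $\nab_{(\mu_1}\dots\nab_{\mu_p)}-\mbox{traces}$. This holds on all spacetimes if $p=1$, and for all $p$ on conformally flat spacetimes. Then $\Delta^S$ has solutions of compact support, and (\ref{green}) is impossible.

The appropriate substitute follows from the general result. The symbol of $ZZ^t$ is a non-zero multiple of $(k^2)^p$ on the component $s=0$ and vanishes on the others. So both
\begin{equation}
L=(\Delta^S)^p+ZZ^t\qquad\mbox{and}\qquad Z^tZ
\end{equation}
lie in $\A^{2p}$ and satisfy (\ref{nondeg}), and they are invertible on past compact fields. Let $f$ be past compact and conserved, $Z^tf=0$, and put $v=L^{-1}f$. Since $Z^t\Delta^S=0$ we have $Z^tZ\,Z^tv=0$, and hence $Z^tv=0$. Thus $\omega=(\Delta^S)^{p-1}v$ solves $\Delta^S\omega=f$ with support in $J^+(\supp f)$. Conversely, if $\omega$ is past compact and $\Delta^S\omega=0$, then $\omega-Z(Z^tZ)^{-1}Z^t\omega$ is annihilated by $L$ and so vanishes. Conserved sources therefore have retarded solutions which are unique up to gauge, just as in Maxwell theory. Our argument does not decide what happens when $d=4$ and the curvature breaks the gauge invariance.

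\begin{thebibliography}{99}

\bibitem{BG} C. B\"ar and N. Ginoux, {\it Classical and quantum fields on Lorentzian manifolds}, arXiv:1104.1158.

\bibitem{Baer} C. B\"ar, {\it Green-hyperbolic operators on globally hyperbolic spacetimes}, Commun. Math. Phys. 333 (2015) 1585, arXiv:1310.0738.

\bibitem{Wuensch} V. W\"unsch, {\it On conformally invariant differential operators}, Math. Nachr. 129 (1986) 269.

\bibitem{Branson} T. Branson, {\it Second order conformal covariants}, Proc. Amer. Math. Soc. 126 (1998) 1031.

\bibitem{EO} J. Erdmenger and H. Osborn, {\it Conformally covariant differential operators: symmetric tensor fields}, Class. Quantum Grav. 15 (1998) 273, gr-qc/9708040.

\bibitem{Erd} J. Erdmenger, {\it Conformally covariant differential operators: properties and applications}, Class. Quantum Grav. 14 (1997) 2061, hep-th/9704108.

\bibitem{BGP} C. B\"ar, N. Ginoux and F. Pf\"affle, {\it Wave Equations on Lorentzian Manifolds and Quantization}, European Mathematical Society, 2007.

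\bibitem{Mue} R. M\"uhlhoff, {\it Cauchy problem and Green's functions for first order differential operators and algebraic quantization}, arXiv:1001.4091.

\bibitem{FT} M. B. Fr\"ob and M. Taslimi Tehrani, {\it Green's functions and Hadamard parametrices for vector and tensor fields in general linear covariant gauges}, arXiv:1708.00444.

\bibitem{Kam} W. Kami\'nski, {\it Well-posedness of the ambient metric equations and stability of even dimensional asymptotically de Sitter spacetimes}, arXiv:2108.08085.

\bibitem{FS} J. Frauendiener and G. A. J. Sparling, {\it On a class of consistent linear higher spin equations on curved manifolds}, gr-qc/9511036.

\bibitem{PR} R. Penrose and W. Rindler, {\it Spinors and Space-Time}, vol. 1, Cambridge University Press, 1984.

\bibitem{BKM} V. M. Braun, G. P. Korchemsky and D. M\"uller, {\it The uses of conformal symmetry in QCD}, Prog. Part. Nucl. Phys. 51 (2003) 311.

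\bibitem{DH} J. J. Duistermaat and L. H\"ormander, {\it Fourier integral operators II}, Acta Math. 128 (1972) 183.

\bibitem{IS} O. Islam and A. Strohmaier, {\it On microlocalisation and the construction of Feynman propagators for normally hyperbolic operators}, arXiv:2012.09767.

\bibitem{Few} C. J. Fewster, {\it Hadamard states for decomposable Green-hyperbolic operators}, arXiv:2503.12537; {\it Polarisation sets of Green operators for normally hyperbolic equations}, arXiv:2503.12544.

\end{thebibliography}
\end{document}
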